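\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bs}{\mathbf s}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bS}{\mathbf S}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
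\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf On the Gap to Capacity of Arbitrarily Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast deterministic codes approach the capacity $C$ of a finite arbitrarily varying channel with input and state constraints. The second-order bounds of Kosut and Kliewer leave open the case where $C$ is smaller than the capacity with shared randomness. We show that the normal approximation can fail in this case. There are channels with four input letters on which, at every small fixed error probability, the logarithm of the largest code size is $nC-\Theta(n^{2/3})$, and others on which it is $nC-\Theta(n^{3/4})$. Their dispersion is infinite.

The exponent $3/4$ is the worst possible. For nondegenerate channels with positive entries the exponent is $1/2$, $2/3$ or $3/4$, and linear programs at the optimal input decide which. For all channels with positive entries we determine the reliability function near capacity up to constant factors: it vanishes like $(C-R)^\kappa$ for a rational $\kappa\in[2,4]$.

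\smallskip
{\bf Keywords:} arbitrarily varying channel, deterministic codes, state constraint, symmetrizability, second-order asymptotics, dispersion, reliability function.
\end{abstract}

\section{Introduction}

We consider communication over a finite channel $W(y|x,s)$ whose state is controlled by a jammer. The jammer knows the code, does not know the message, and may use any state word of average cost at most $\La$. Let $M^*(n,\e)$ be the largest size of a deterministic code of length $n$ whose average error probability is at most $\e$ against all such words. Our object is the gap to capacity
\begin{equation}\label{gap}
\Delta(n,\e):=C-\frac1n\log M^*(n,\e),\qquad\text{measured in terms of}\quad \theta:=\frac1n\log\frac1\e .
\end{equation}
For an ordinary memoryless channel with positive dispersion, $\Delta$ has order $\sqrt\theta$ when $\e$ and $\theta$ are small.

Besides adding noise, the jammer can imitate a codeword, so that the receiver cannot tell the true codeword from the false one. Csisz\'ar and Narayan \cite{CN} found $C$ by restricting the sender to input laws for which a perfect imitation costs at least $\La$. This restriction can make $C$ smaller than the capacity $C_r$ with shared randomness. Kosut and Kliewer \cite{KK} proved a normal approximation for a class of channels with $C=C_r$, and pointed out that their bounds do not match when $C<C_r$. Indeed, their converse is centered at $C_r$, while their achievability theorem needs an optimal input whose imitation cost strictly exceeds $\La$. No such input exists when $C<C_r$. Even the order of $\Delta$ was therefore left undetermined.

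We show that this order need not be $\sqrt\theta$. To each channel we attach a {\it depth} $k\in\{0,1,2\}$. In Theorem \ref{thm_order} we prove that
\begin{equation}\label{order}
\Delta(n,\e)\asymp\theta^{1/(k+2)}
\end{equation}
for channels with positive entries and $C<C_r$ that satisfy a strict complementarity condition. The estimate is uniform from fixed error probabilities down to exponentially small ones. Depths $1$ and $2$ do occur (Proposition \ref{prop_ex}), and they give second-order terms of size $n^{2/3}$ and $n^{3/4}$. Theorem \ref{thm_upper} shows that no channel covered by the Csisz\'ar--Narayan formula has an exponent above $3/4$. Theorem \ref{thm_rel} treats the reliability function without any complementarity condition.

The mechanism is as follows. A perfect imitation has to work on every pair of input letters, including letters that the optimal input never uses. It may be expensive only because of such pairs. The sender must then insert these letters with some frequency $\rho$, and loses a rate of order $\rho$. The same loss lets her raise the cost of a perfect imitation to $\La+O(\rho)$. The jammer recovers this excess by imitating with an error of order $\rho$. If that error is visible only where $k$ of the two competing codewords carry a rare letter, the receiver has about $n\rho^k$ useful observations. Reliable decoding then requires $n\rho^{k+2}\gtrsim\log(1/\e)$.

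To make this rigorous we need a decoder that works arbitrarily close to the threshold $\La$. We obtain one from the dual of the linear program that defines the imitation cost. A dual solution gives an antisymmetric additive score, whose mean favors the true codeword under every admissible state word (Proposition \ref{prop_code}). The converse faces two obstacles. At fixed $\e$ one cannot pass to a subcode of constant composition, since this may multiply the error probability by a power of $n$. We remove instead a bounded number of convex sets of types (Proposition \ref{prop_noise}). Also, a code may concentrate its rare letters in a few positions. We answer with a jammer who imitates perfectly in those positions and saves cost in the others (Proposition \ref{prop_spoof}).

\head{Relevant Literature.}
Arbitrarily varying channels (AVCs) were introduced by Blackwell, Breiman and Thomasian \cite{BBT}. Without constraints, Ahlswede \cite{Ah} proved that $C$ is either $0$ or $C_r$, and symmetrizability separates the two cases by the work of Ericson \cite{Er} and of Csisz\'ar and Narayan \cite{CN}. With constraints, $C_r$ and $C$ were computed in \cite{CNr} and \cite{CN}. See \cite{LN} for a survey.

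Second-order terms of size $\sqrt n$ go back to Strassen \cite{St}, and were developed by Hayashi \cite{Ha} and by Polyanskiy, Poor and Verd\'u \cite{PPV}. For moderate deviations see \cite{AW}, and for compound channels see \cite{Po}. With shared randomness, error exponents of AVCs were studied in \cite{Er,HT} and their dispersion in \cite{KKr}. The closest work to ours is \cite{KK}.

We use several ideas from these papers. Decoding by pairwise comparisons, and the martingale estimate that selects one codebook for all state words, come from \cite{CN}; Lemma \ref{lem_shot} refines the version in \cite[Theorem 1]{KK}. Proposition \ref{prop_noise} adapts the converse of Verd\'u and Han \cite{VH}. Proposition \ref{prop_spoof} is a quantitative form of the symmetrization argument of \cite{Er,CN}. Symmetrizing kernels that vary with time appear in \cite{PS,ZJB}.

\medskip
Section \ref{sec_sym} defines the depth, and Section \ref{sec_bounds} states the three estimates on which the paper rests. The main theorems are in Section \ref{sec_main}, the examples in Section \ref{sec_ex}, and the reliability function in Section \ref{sec_rel}. Proofs are collected in Section \ref{sec_proofs}, except for two random coding lemmas in the Appendix.

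\subsection{Notation and Preliminaries}

The input, state and output alphabets $\cX,\cS,\cY$ are finite. We fix costs $g:\cX\to[0,\infty)$ and $l:\cS\to[0,\infty)$ with $\min g=\min l=0$, and budgets $\Gamma,\La>0$. Let $s_0$ be a state with $l(s_0)=0$, and put $\bar l:=\max l$. We write $Pg:=\sum_aP(a)g(a)$, and similarly for other averages. The channel is {\it positive} if $\omega:=\min W(y|x,s)>0$.

The type of a word $\bx$ is $\hat P_\bx$, and $\hat I(\bx;\by)$ is the mutual information of the joint type of $(\bx,\by)$. Words $\bx\in\cX^n$ and $\bs\in\cS^n$ are {\it admissible} if $\hat P_\bx g\le\Gamma$ and $\hat P_\bs l\le\La$, respectively. An {\it $(n,M,\e)$-code} consists of admissible words $\bx_1,\dots,\bx_M$ and disjoint sets $\cD_1,\dots,\cD_M\subset\cY^n$ such that
\begin{equation}\label{code}
\sum_{m=1}^M W^n(\cD_m^c\,|\,\bx_m,\bs)\le M\e\qquad\text{for every admissible }\bs .
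\end{equation}
Its rate is $R=\frac1n\log M$. Logarithms are natural. The letters $c,K$ denote positive constants that depend only on $(W,g,l,\Gamma,\La)$ and may change from line to line. The notation $u\asymp v$ means $cv\le u\le Kv$.

For a law $Q$ on $\cS$ put $W_Q(y|x):=\sum_sQ(s)W(y|x,s)$. Let $I(P,Q)$ be the mutual information of $W_Q$ under the input law $P$. It is continuous, concave in $P$ and convex in $Q$. Hence $I(P):=\min_{Ql\le\La}I(P,Q)$ is continuous and concave, and
\begin{equation}\label{mix}
I\big(P,(1-\beta)Q+\beta\delta_{s_0}\big)\le I(P,Q)+\beta\log|\cX|,\qquad 0\le\beta\le1 .
\end{equation}
The method of types \cite[Chapter 2]{CK} gives, for every $P$ and every word $\mathbf z$ over $\cY$ or $\cS$,
\begin{equation}\label{types}
P^n\{\bx:\hat I(\bx;\mathbf z)\ge J\}\le(n+1)^Ke^{-nJ}.
\end{equation}

\section{Partial Symmetrization}\label{sec_sym}

A {\it kernel} is a stochastic matrix $U(s|b)$ from $\cX$ to $\cS$. Put
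\[
l_U(b):=\sum_sU(s|b)\,l(s),\qquad W_U(y|a,b):=\sum_sU(s|b)\,W(y|a,s).
\]
Thus $W_U(\cdot|a,b)$ is the output law when $a$ is sent and $b$ is imitated. We call $U$ {\it symmetric on} the pair $\{a,b\}$ if $W_U(\cdot|a,b)=W_U(\cdot|b,a)$. Let $\cU$ be the polytope of kernels that are symmetric on all pairs, and set
\[
\La_*(P):=\min_{U\in\cU}Pl_U\qquad(\min\emptyset:=\infty).
\]

\head{Standing assumption.}

\noindent{\bf (A)} Some input law $P$ satisfies $Pg\le\Gamma$ and $\La_*(P)>\La$.

\medskip
After a small perturbation, we can fix a law $P^\circ$ of full support with $P^\circ g<\Gamma$ and $\La_*(P^\circ)>\La$. Under (A), Csisz\'ar and Narayan \cite{CN} proved that the capacity is
\begin{equation}\label{cap}
C=\max\{I(P):Pg\le\Gamma,\ \La_*(P)\ge\La\}>0 .
\end{equation}
That is, the error probability can be made to vanish at rates below $C$, and it stays bounded away from $0$ at any fixed rate above $C$. A law that satisfies the two constraints in \eqref{cap} is {\it feasible}, and a maximizer is {\it optimal}. We also put $C_r:=\max_{Pg\le\Gamma}I(P)$.

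Let $P^*$ be optimal, with support $\cX_0$. Call the letters of $\cX_1:=\cX\setminus\cX_0$ {\it rare}. For $j\in\{-1,0,1,2\}$, let $\cU_j$ be the polytope of kernels that are symmetric on every pair with at most $j$ rare letters, and put $\La_j(P):=\min_{U\in\cU_j}Pl_U$. These functions are concave, and
\[
0=\La_{-1}\le\La_0\le\La_1\le\La_2=\La_* .
\]
The {\it depth of $P^*$} is the least $j$ with $\La_j(P^*)\ge\La$. The {\it depth $k$ of the channel} is the least depth of an optimal law. So $k\in\{0,1,2\}$.

A {\it score} is a function $f:\cX^2\times\cY\to\mathbb R$ with $f(a,b,y)=-f(b,a,y)$. Define
\[
H(P,f):=\min_U\Big\{Pl_U+\sum_{a,b,y}W_U(y|a,b)f(a,b,y)\Big\},
\]
where $U$ runs over all kernels.

\begin{lemm}\label{lem_dual}
The function $H$ is jointly concave. There is a score $f^\circ$ with $H(P^\circ,f^\circ)>\La$. If $P^*$ is optimal and has depth $k$, there is a score $f^*$ with $H(P^*,f^*)\ge\La$ that vanishes on all pairs with more than $k$ rare letters.
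\end{lemm}

The lower bound in \eqref{order} will be proved under the following condition.

\begin{assum}\label{ass}
The channel is positive and $C<C_r$. All optimal laws have the same support $\cX_0$, and
\begin{equation}\label{growth}
P(\cX_1)\le K\big(C-I(P)\big)\qquad\text{for every feasible }P .
\end{equation}
\end{assum}

\begin{rem}
(1) Condition \eqref{growth} is strict complementarity: rare letters reduce the rate at first order.

(2) In \cite{KK} the imitation cost of $P$ is defined by imposing symmetry only on the support of $P$. This gives the same supremum in \eqref{cap}, because the two costs agree on laws of full support. That supremum is attained exactly when $k=0$.
\end{rem}

\section{Coding and Jamming Bounds}\label{sec_bounds}

We start with the sender's side, for which (A) suffices.

\begin{prop}\label{prop_code}
There are $\rho_0,c,K>0$ with the following property. If $0<\rho\le\rho_0$ and $n\rho^{k+2}\ge K$, then some code of length $n$ has rate at least $C-K\rho$ and error probability at most $Kn\exp(-cn\rho^{k+2})$. For a positive channel the factor $n$ in front of the exponential can be omitted.
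\end{prop}

The next two propositions describe the jammer's attacks. In both, the channel is positive and an $(n,M,\e)$-code of rate $R$ is given. The first attack uses independent noise.

\begin{prop}\label{prop_noise}
There is $K$ with the following property. If $\cP$ is a compact convex set of input laws and $I\le R-\theta-K/\sqrt n$ on $\cP$, then at most $4\e M$ codewords have their type in $\cP$.
\end{prop}

The second attack imitates a codeword, perhaps imperfectly. We measure the imperfection by
\[
q(P,U):=\sum_{a,b,y}P(a)P(b)\big(W_U(y|a,b)-W_U(y|b,a)\big)^2 .
\]
For a nonempty set $\cA$ of messages, let $p^\cA_t$ be the law of the $t$-th letter $x_{m,t}$ when $m$ is uniform on $\cA$.

\begin{prop}\label{prop_spoof}
Let $|\cA|\ge4$, and let $U_1,\dots,U_n$ be kernels such that
\begin{equation}\label{afford}
\frac1n\sum_{t=1}^nl_{U_t}(x_{j,t})\le\La-\frac{3\bar l}{\sqrt n}\qquad\text{for every }j\in\cA .
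\end{equation}
Then
\[
\e\ge c\,\frac{|\cA|}M\exp\Big(-K\sum_{t=1}^nq(p^\cA_t,U_t)\Big).
\]
\end{prop}

\section{Main Results}\label{sec_main}

Recall $\Delta$ and $\theta$ from \eqref{gap}.

\begin{thm}\label{thm_upper}
Let (A) hold and let $k$ be the depth of the channel. For all $n\ge1$ and $0<\e\le1/3$,
\[
\Delta(n,\e)\le K\Big(\frac{\log(n/\e)}n\Big)^{1/(k+2)}.
\]
In particular, $\log M^*(n,\e)\ge nC-Kn^{3/4}\big(\log(n/\e)\big)^{1/4}$. For a positive channel, $\log(n/\e)$ can be replaced by $\log(1/\e)$ in both bounds.
\end{thm}

\begin{thm}\label{thm_order}
Let (A) and Assumption \ref{ass} hold, and let $k$ be the depth of the channel. There are $\e_0,c,K>0$ such that, whenever $0<\e\le\e_0$ and $\theta\le\e_0$,
\[
c\,\theta^{1/(k+2)}\le\Delta(n,\e)\le K\,\theta^{1/(k+2)} .
\]
Thus, for each fixed $\e\le\e_0$, the difference $nC-\log M^*(n,\e)$ has exact order $n^{1/2}$, $n^{2/3}$ or $n^{3/4}$ according as $k=0$, $1$ or $2$.
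\end{thm}

\section{Examples: Channels with Infinite Dispersion}\label{sec_ex}

Let $\cX=\{0,1,2,3\}$ and $\cS=\cX\times\{0,1\}$, so that a state $(b,e)$ consists of a letter and a flag. Fix $b_0\in\{0,3\}$. For an input $x$ and a state $(b,e)$, form the clean output
\[
\big(\{x,b\},\,e'\big),\qquad e':=\begin{cases}0&\text{if }(x,b)=(2,b_0),\\ e&\text{otherwise.}\end{cases}
\]
The first coordinate is a set of one or two letters, and has ten possible values. The output $(Y_1,Y_2)$ is obtained by replacing each coordinate, independently and with probability $1/2$, by a uniformly distributed value. This channel is positive. We take $g\equiv0$ and
\[
l(0,0)=L,\qquad l(1,0)=L+1,\qquad l=0\ \text{on all other states},\qquad\La=L+p_0 .
\]

\begin{prop}\label{prop_ex}
If $p_0<1$ is close enough to $1$ and $L$ is large enough, then (A) and Assumption \ref{ass} hold. The only optimal law is $(1-p_0,p_0,0,0)$. The depth is $1$ if $b_0=0$, and $2$ if $b_0=3$.
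\end{prop}

Theorem \ref{thm_order} now gives the following.

\begin{cor}
For these channels, every sufficiently small $\e>0$ and all large $n$,
\[
nC-\log M^*(n,\e)\asymp\begin{cases}n^{2/3}\big(\log(1/\e)\big)^{1/3}&\text{if }b_0=0,\\[2pt] n^{3/4}\big(\log(1/\e)\big)^{1/4}&\text{if }b_0=3.\end{cases}
\]
So the exponent $3/4$ in Theorem \ref{thm_upper} cannot be lowered. In both cases the dispersion, defined in \cite{PPV} as $\lim_{\e\to0}\limsup_{n\to\infty}\Delta(n,\e)^2/(2\theta)$, is infinite.
\end{cor}

\section{The Reliability Function}\label{sec_rel}

For exponentially small errors we can treat every positive channel. Let $\e^*(n,R)$ be the least error probability of a code of length $n$ and rate at least $R$, and let
\[
E(R):=\limsup_{n\to\infty}-\frac1n\log\e^*(n,R).
\]
A {\it schedule} $\nu$ is a finite family of input laws $P_i$ with weights $\nu_i\ge0$ that sum to $1$. Define
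\[
I(\nu):=\min_{\sum_i\nu_iQ_il\le\La}\ \sum_i\nu_iI(P_i,Q_i),\qquad
\Phi(\nu):=\min_{\sum_i\nu_iP_il_{U_i}\le\La}\ \sum_i\nu_i\,q(P_i,U_i),
\]
where the $Q_i$ are state laws and the $U_i$ are kernels. For $r>0$ put
\begin{equation}\label{psi}
\psi(r):=\sup\Big\{\Phi(\nu):\ \nu\text{ has four components},\ \sum_i\nu_iP_ig\le\Gamma,\ I(\nu)\ge C-r\Big\}.
\end{equation}

\begin{thm}\label{thm_rel}
Let (A) hold and let the channel be positive. For all small $r>0$,
\begin{equation}\label{rel}
c\min\{\psi(r/2),r^2\}\le E(C-r)\le K\min\{\psi(2r),r^2\}.
\end{equation}
There is a rational number $\kappa\in[2,4]$ such that $E(C-r)\asymp r^\kappa$ as $r\downarrow0$. Under Assumption \ref{ass}, $\kappa=k+2$.
\end{thm}

\begin{rem}
Our results give orders of magnitude; we do not compute leading constants. At fixed $\e$ and without Assumption \ref{ass}, we prove only the upper bound of Theorem \ref{thm_upper}. We also do not decide which non-integer values of $\kappa$ occur.
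\end{rem}

\section{Proofs}\label{sec_proofs}

\subsection{Proofs of the results in Sections \ref{sec_sym} and \ref{sec_bounds}}

\head{Proof of Lemma \ref{lem_dual}:}
The function $H$ is a minimum of linear functions of $(P,f)$, hence concave. A kernel $U$ lies in $\cU_j$ if and only if $\sum_{a,b,y}W_U(y|a,b)f(a,b,y)=0$ for every score $f$ that vanishes on the pairs with more than $j$ rare letters. By linear programming duality, $\La_j(P)$ is the supremum of $H(P,f)$ over these scores, and the supremum is attained when it is finite. Apply this to $(P^\circ,2)$ and to $(P^*,k)$. \qed

\head{Proof of Proposition \ref{prop_code}:}
Let $P^*$ be optimal of depth $k$, and take $f^*,f^\circ$ from Lemma \ref{lem_dual}. Throughout, $\rho\le1/2$ is small and $n\rho^{k+2}$ is large. In particular $n\rho^2$ is large.

\head{1)} {\it The ensemble.} Put
\[
P:=(1-\rho)P^*+\rho P^\circ,\qquad f:=(1-\rho)f^*+\rho f^\circ,\qquad F(a,b,y):=\frac{f(a,b,y)}{P(a)P(b)} .
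\]
With $\gamma:=H(P^\circ,f^\circ)-\La>0$, concavity gives
\begin{equation}\label{margin}
H(P,f)\ge\La+\gamma\rho,\qquad I(P)\ge(1-\rho)C,\qquad Pg\le\Gamma-c\rho .
\end{equation}
We have $P(a)P(b)\ge c\rho^2$ for all $a,b$, and $P(a)P(b)\ge c\rho^k$ wherever $f^*(a,b,\cdot)\ne0$. Treating the two parts of $f$ separately, we obtain
\begin{equation}\label{size}
|F|\le K(\rho^{-k}+\rho^{-1}),\qquad\sum_{a,b}P(a)P(b)\max_yF(a,b,y)^2\le K\rho^{-k}.
\end{equation}

Let $\cT$ be the set of words $\bx$ with $\sum_a(\hat P_\bx(a)-P(a))^2/P(a)\le2|\cX|/n$. Under $P^n$ this sum has mean $(|\cX|-1)/n$, so $P^n(\cT)\ge1/2$. Let $\mu$ be $P^n$ conditioned on $\cT$. Since $\mu\le2P^n$, it is enough to bound probabilities under $P^n$. By the Cauchy--Schwarz inequality, for $\bx\in\cT$ and any $\phi:\cX\to\mathbb R$,
\begin{equation}\label{cs}
|\hat P_\bx\phi-P\phi|\le\big(2|\cX|\,P(\phi^2)/n\big)^{1/2}.
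\end{equation}
Taking $\phi=g$ shows that the words of $\cT$ are admissible. Taking indicators shows that $\hat P_\bx\le2P$ on $\cT$. We shall apply Lemma \ref{lem_shot} with $J:=(1-\rho)C-\rho$ and
\[
M:=\lceil e^{n(J-\rho)}\rceil,\qquad\cR:=\{(\bx,\by):\hat I(\bx;\by)\ge J\},\qquad Z(\bx,\bx',\by):=\sum_{t=1}^nF(x_t,x'_t,y_t).
\]

\head{2)} {\it The three error events.} Fix an admissible $\bs$. Let $\bX\sim P^n$, and let $\bY$ be the output for $(\bX,\bs)$. On $\cT$ we have $D(\hat P_\bx\|P)\le2|\cX|/n\le\rho/2$. So Lemma \ref{lem_info}, with a single block, gives
\[
\PP\big(\bX\in\cT,\ (\bX,\bY)\notin\cR\big)\le e^{-cn\rho^2}.
\]
By \eqref{types} and $n\rho\ge\sqrt n$, every $\by$ satisfies $M\mu\{\bx:(\bx,\by)\in\cR\}\le Ke^{-n\rho/2}$.

Now fix $\bx'\in\cT$. Let $U$ be the conditional type of $\bs$ given $\bx'$, defined arbitrarily on letters that do not occur. Then $\hat P_{\bx'}l_U\le\La$. Put $\phi(b):=\sum_{a,y}P(a)W_U(y|a,b)F(a,b,y)$. The definition of $H$ gives $P(\phi+l_U)\ge H(P,f)$, and \eqref{size} gives $P\big((\phi+l_U)^2\big)\le K\rho^{-k}$. Hence, by \eqref{cs} and \eqref{margin},
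\[
\frac1n\EE Z(\bX,\bx',\bY)=\hat P_{\bx'}\phi\ge\hat P_{\bx'}(\phi+l_U)-\La\ge\gamma\rho-K(n\rho^k)^{-1/2}\ge\frac{\gamma\rho}2 .
\]
The summands of $Z$ are independent. By \eqref{size} and $\hat P_{\bx'}\le2P$, their variances add up to at most $Kn\rho^{-k}$. Bernstein's inequality yields
\[
\PP\big(Z(\bX,\bx',\bY)\le0\big)\le\exp\Big(-\frac{c\,n\rho^2}{\rho^{-k}+\rho(\rho^{-k}+\rho^{-1})}\Big)\le\exp(-cn\rho^{k+2}).
\]
Thus \eqref{alpha} holds with $\alpha=K\exp(-cn\rho^{k+2})$. Since $M\ge e^{nC/2}$, Lemma \ref{lem_shot} with $\zeta=\alpha$ and $N=1$ proves the first assertion.

\head{3)} {\it Positive channels.} The channel $s\mapsto\sum_aP(a)W(\cdot|a,s)$ is a mixture in which the channel with uniform output has weight $\omega$. By convexity and data processing, it contracts mutual information by the factor $1-\omega$.

Suppose that $\hat I(\bx';\bs)\le(1+\omega)C$. Then the expected joint type of $(\bx',\bY)$ has mutual information at most $(1-\omega^2)C$, whereas $J\ge(1-\omega^2/2)C$ for small $\rho$. The coordinates of $\bY$ are independent. Uniform continuity of mutual information and Hoeffding's inequality therefore give $\PP((\bx',\bY)\in\cR)\le Ke^{-cn}$.

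In the notation of Lemma \ref{lem_shot}, there is thus a number $\zeta=Ke^{-cn}$ such that $p_\bs(\bx')>\zeta$ forces $\hat I(\bx';\bs)>(1+\omega)C$. By \eqref{types}, $M\mu\{p_\bs>\zeta\}\le e^{-n\omega C/2}$ for large $n$. So the lemma applies with this $\zeta$ and a constant $N$, and the error probability is at most $K\alpha+Kne^{-cn}\le K\exp(-cn\rho^{k+2})$. \qed

\head{Proof of Proposition \ref{prop_noise}:}
Assume that $\cP\ne\emptyset$, and let $\beta:=\min\{1,\bar l/(\La\sqrt n)\}$. Choose a saddle point $(P',Q)$ of $I(\cdot,\cdot)$ on $\cP\times\{Q:Ql\le(1-\beta)\La\}$. By \eqref{mix}, $I(P',Q)\le\max_\cP I+\beta\log|\cX|$. Let $\pi$ be the output law of $W_Q$ under $P'$. The first-order condition at $P'$ reads
\[
\sum_aP(a)D\big(W_Q(\cdot|a)\,\|\,\pi\big)\le I(P',Q),\qquad P\in\cP .
\]
Draw $\bS$ from $Q^n$. By Chebyshev's inequality, it is admissible with probability at least $3/4$. Send a message $m$ whose codeword has type in $\cP$. The variable $\log\big(W_Q^n(\bY|\bx_m)/\pi^n(\bY)\big)$ is a sum of independent terms bounded by $\log(1/\omega)$, and its mean is at most $nI(P',Q)$. If the constant in the hypothesis is large enough, this variable is at most $n(R-\theta)=\log(M\e)$ with probability at least $3/4$.

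So both events occur with probability at least $1/2$. Sum these probabilities over the messages in question. The part where $\bY\notin\cD_m$ is at most $M\e$, by \eqref{code}. The part where $\bY\in\cD_m$ is at most $M\e\sum_m\pi^n(\cD_m)\le M\e$. The number of these messages is therefore at most $4M\e$. \qed

\head{Proof of Proposition \ref{prop_spoof}:}

\head{1)} {\it A nearby channel on which the imitation is perfect.} Put $\xi_t(y|a,b):=W_{U_t}(y|b,a)-W_{U_t}(y|a,b)$, and let $\alpha_t(a,b)$ be the Euclidean norm of $\xi_t(\cdot|a,b)$. Define
\[
\widetilde W_t(y|a,b,s):=\begin{cases}W(y|a,s)+\frac12\xi_t(y|a,b)&\text{if }\alpha_t(a,b)\le\omega,\\ 1/|\cY|&\text{otherwise.}\end{cases}
\]
This is a probability law in $y$, with $\widetilde W_t\ge\omega/2$ and $|\widetilde W_t-W|\le K\alpha_t(a,b)$. Consequently $|\log(\widetilde W_t/W)|\le K\alpha_t(a,b)$ and $D(\widetilde W_t\|W)\le K\alpha_t(a,b)^2$. In both cases of the definition, $\sum_sU_t(s|b)\widetilde W_t(y|a,b,s)$ is symmetric in $(a,b)$.

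\head{2)} {\it One pair of messages.} For $m,j\in\cA$, let $\PP_{mj}$ be the law of $(\bS,\bY)$ when $\bx_m$ is sent and the states $S_t\sim U_t(\cdot|x_{j,t})$ are independent. Let $\widetilde\PP_{mj}$ be the law obtained by drawing $Y_t$ from $\widetilde W_t(\cdot|x_{m,t},x_{j,t},S_t)$ instead. Put
\[
e_{mj}:=\PP_{mj}(\bY\notin\cD_m,\ \bS\text{ is admissible}),\qquad A_{mj}:=\sum_t\alpha_t(x_{m,t},x_{j,t})^2=A_{jm}.
\]
The law of $\bS$ is the same under both measures. By \eqref{afford} and Chebyshev's inequality, $\bS$ is admissible with probability at least $7/8$. Under $\widetilde\PP_{mj}$, the variable $\log(d\widetilde\PP_{mj}/d\PP_{mj})$ has mean and variance at most $KA_{mj}$. So it is at most $K(A_{mj}+1)$ with probability at least $7/8$.

Let $m\ne j$. By Step 1, $\bY$ has the same law under $\widetilde\PP_{mj}$ and $\widetilde\PP_{jm}$. This law gives mass at least $1/2$ to $\cD_m^c$ or to $\cD_j^c$. Intersecting with the two events above and changing the measure, we get
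\begin{equation}\label{pair}
e_{mj}+e_{jm}\ge\tfrac14e^{-K(A_{mj}+1)}.
\end{equation}

\head{3)} {\it Averaging.} The mean of $A_{mj}$ over $\cA^2$ is $A:=\sum_tq(p^\cA_t,U_t)$. At least half of the ordered pairs have $A_{mj}\le2A$. As $|\cA|\ge4$, this holds for at least $|\cA|^2/8$ unordered pairs of distinct messages. On the other hand, \eqref{code} gives $\sum_me_{mj}\le M\e$ for every $j$. Summing \eqref{pair}, we conclude that $|\cA|M\e\ge\frac1{32}|\cA|^2e^{-K(2A+1)}$. \qed

\subsection{Proofs of the results in Section \ref{sec_main}}

\head{Proof of Theorem \ref{thm_upper}:}
Let $\vartheta:=\frac1n\log(n/\e)$, or $\vartheta:=\theta$ for a positive channel. Then $n\vartheta\ge1$. Put $\rho:=K_0\vartheta^{1/(k+2)}$ with a large constant $K_0$, so that $n\rho^{k+2}\ge K_0^2n\vartheta$. If $\rho\le\rho_0$, Proposition \ref{prop_code} provides a code of rate at least $C-K\rho$ and error at most $\e$. Otherwise $\Delta\le C\le C\rho/\rho_0$. The bound with exponent $3/4$ follows from $k\le2$ when $\vartheta\le1$, and from $\Delta\le C$ when $\vartheta>1$. \qed

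\head{Proof of Theorem \ref{thm_order}:}
The upper bound is contained in Theorem \ref{thm_upper}. For the lower bound put $\rho:=\delta\theta^{1/(k+2)}$, where $\delta\in(0,1)$ will be chosen at the end. Suppose that some $(n,M,\e)$-code has rate $R\ge C-\rho$.

The constants below do not depend on $\delta$; only $\e_0$ does. Note that $\rho\ge\delta\sqrt\theta=\delta\sqrt{\log(1/\e)/n}$. By decreasing $\e_0$ we may therefore assume that $\rho$ is small, that $M$ is large, and that $\rho$ exceeds the quantities $\theta+K/\sqrt n$ and $3\bar l/\sqrt n$ in Propositions \ref{prop_noise} and \ref{prop_spoof}. Since $C<C_r$, the polytope $\cU$ is not empty, and then $\bar l>0$ by (A).

\head{1)} {\it Few codewords are cheap to imitate.} For a vertex $U$ of $\cU$, apply Proposition \ref{prop_spoof} with $U_t\equiv U$ to the set $\{j:\hat P_{\bx_j}l_U\le\La-\rho\}$. Here $q=0$, so this set has at most $\max\{4,K\e M\}$ elements. There are finitely many vertices. Hence at least $3M/4$ codewords have their type in the compact convex set
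\[
\cP:=\{P:Pg\le\Gamma,\ \La_*(P)\ge\La-\rho\}.
\]

\head{2)} {\it We claim that there are $K_1,\gamma>0$ such that every $P\in\cP$ with $I(P)\ge C-2\rho$ satisfies}
\begin{equation}\label{three}
P(\cX_1)<K_1\rho,\qquad\La_*(P)<\La+K_1\rho,\qquad\La_{k-1}(P)<\La-2\gamma .
\end{equation}
Let $z:=\rho/(\La_*(P^\circ)-\La)$ and $\widetilde P:=(1-z)P+zP^\circ$. By concavity, $\widetilde P$ is feasible and $I(\widetilde P)\ge C-K\rho$. So \eqref{growth} gives the first inequality.

Next let $P_r$ attain $C_r$. If $z'$ is a large enough multiple of $\rho$, the law $P':=(1-z')\widetilde P+z'P_r$ has $I(P')>C$ and $P'g\le\Gamma$. It cannot be feasible. Thus $\La>\La_*(P')\ge(1-z')(1-z)\La_*(P)$, which gives the second inequality.

Finally, the continuous function $\La_{k-1}$ is smaller than $\La$ on the compact set of optimal laws, by the definition of $k$. So it is at most $\La-3\gamma$ there, for some $\gamma>0$. By compactness, the laws in the claim approach the optimal set uniformly as $\rho\to0$. This gives the third inequality.

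\head{3)} {\it Selection of a subcode.} The left sides in \eqref{three} are concave in $P$. So the part of $\cP$ on which any one of the inequalities fails is compact and convex. On that part $I<C-2\rho\le R-\rho$. Three applications of Proposition \ref{prop_noise} show that the types of at least $3M/4-12\e M\ge M/2$ codewords satisfy \eqref{three}.

Classify these codewords by the vertices of $\cU$ and $\cU_{k-1}$ at which $\La_*$ and $\La_{k-1}$ are attained. We find $U\in\cU$, $U'\in\cU_{k-1}$ and a set $\cA$ with $|\cA|\ge cM\ge4$ such that
\begin{equation}\label{class}
\hat P_{\bx_j}(\cX_1)\le K_1\rho,\qquad\hat P_{\bx_j}l_U\le\La+K_1\rho,\qquad\hat P_{\bx_j}l_{U'}\le\La-2\gamma,\qquad j\in\cA .
\end{equation}

\head{4)} {\it The attack.} Call a position $t$ {\it heavy} if $p^\cA_t(\cX_1)>K_1\rho\bar l/\gamma$. By \eqref{class}, at most $n\gamma/\bar l$ positions are heavy. Put $\beta:=(K_1+1)\rho/\gamma\le1$ and
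\[
U_t:=\begin{cases}U&\text{if $t$ is heavy},\\ (1-\beta)U+\beta U'&\text{otherwise.}\end{cases}
\]
For every $j\in\cA$,
\[
\frac1n\sum_tl_{U_t}(x_{j,t})\le(1-\beta)\hat P_{\bx_j}l_U+\beta\big(\hat P_{\bx_j}l_{U'}+\gamma\big)\le\La+K_1\rho-\beta\gamma=\La-\rho ,
\]
so \eqref{afford} holds. At a heavy position $q(p^\cA_t,U_t)=0$. At any other position $q(p^\cA_t,U_t)=\beta^2q(p^\cA_t,U')\le K\beta^2\rho^k$, because $U'$ can fail to be symmetric only on pairs with at least $k$ rare letters. Proposition \ref{prop_spoof} now gives
\[
\e\ge c\exp(-Kn\rho^{k+2})\ge c\,\e^{K\delta^2}.
\]
Choose $\delta$ with $K\delta^2\le1/2$. Then $\e\ge c^2$, which is false once $\e_0<c^2$. Hence $\Delta(n,\e)\ge\delta\theta^{1/(k+2)}$. \qed

\subsection{Proof of Proposition \ref{prop_ex}}

\head{1)} {\it The symmetric kernels.} The final noise is an invertible linear map on laws, so symmetry can be tested on the clean output. Suppose that $U$ is symmetric on $\{a,b\}$, where $a\ne b$. The first clean coordinate contains $a$ when $a$ is sent, and contains $b$ when $b$ is sent. So it equals $\{a,b\}$ in both cases. Thus $U(\cdot|a)$ is concentrated on the states $(a,0)$ and $(a,1)$, and likewise for $b$.

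Write $\phi_a:=U((a,1)|a)$. For such kernels, symmetry on $\{2,b_0\}$ means $\phi_2=0$, and symmetry on any other pair $\{a,b\}$ means $\phi_a=\phi_b$. Hence $\cU$ consists of the single kernel $a\mapsto\delta_{(a,0)}$. With $\eta:=P(2)+P(3)$, we get $\La_*(P)=L(1-\eta)+P(1)$. The law $\delta_1$ verifies (A), and
\begin{equation}\label{feas}
P\text{ is feasible}\iff P(1)\ge p_0+L\eta .
\end{equation}

\head{2)} {\it The optimal law.} Let $J(p)$ be the minimum of $I(X;Y_1)$ over all state laws, when $X$ has law $P_p:=(1-p,p,0,0)$. Clearly $I(P_p)\ge J(p)$. Equality holds: setting the flag to $1$ is free, does not affect $Y_1$, and makes $Y_2$ independent of $(X,Y_1)$.

The function $J$ does not depend on $L$ or $p_0$. It is continuous and concave, with $J(1)=0$. Also $J(1/2)>0$. Otherwise the inputs $0$ and $1$ would give the same law of $\{x,b\}$, which would force both $b=1$ and $b=0$ almost surely. Take $p_0\in(1/2,1)$ with $J(p_0)<J(1/2)$. By concavity there is $c_0>0$ such that $J(p)\le J(p_0)-c_0(p-p_0)$ for $p\ge p_0$.

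Since the channel is positive, $I(\cdot,Q)$ is Lipschitz, uniformly over all $Q$. Moving the mass $\eta$ to the letter $0$ gives $I(P)\le J(P(1))+K_0\eta$, where $K_0>0$ does not depend on $L$. Let $L\ge2K_0/c_0$. By \eqref{feas}, every feasible $P$ satisfies
\[
I(P)\le J(p_0)-\frac{c_0}2\big(P(1)-p_0\big)\le J(p_0)-\frac{c_0L}2\,\eta .
\]
Therefore $P_{p_0}$ is the only optimal law, \eqref{growth} holds, and $C=J(p_0)<J(1/2)\le C_r$.

\head{3)} {\it The depth.} The kernel $a\mapsto\delta_{(a,1)}$ is free, and it is symmetric on every pair except $\{2,b_0\}$. If $b_0=3$, it belongs to $\cU_1$. Then $\La_1=0$ and $k=2$. If $b_0=0$, it belongs to $\cU_0$, so $\La_0=0$. In this case symmetry on $\{0,2\}$, $\{1,2\}$, $\{0,1\}$ and $\{1,3\}$ already forces $\phi\equiv0$. Thus $\cU_1=\cU$ and $k=1$. \qed

\subsection{Proof of Theorem \ref{thm_rel}}

We first check that the bound on the number of components in \eqref{psi} is harmless. The programs that define $I(\nu)$ and $\Phi(\nu)$ are convex, and the state $s_0$ makes them strictly feasible. Hence
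\[
I(\nu)=\max_{\lambda\ge0}\sum_i\nu_i\min_Q\big\{I(P_i,Q)+\lambda(Ql-\La)\big\},
\]
and similarly for $\Phi(\nu)$. Fix the two optimal multipliers. By Carath\'eodory's theorem, four of the $P_i$ can be reweighted so as to preserve these two sums and $\sum_i\nu_iP_ig$. This decreases neither $I$ nor $\Phi$.

In Steps 1--3, $r$ is small and fixed, and $n\to\infty$.

\head{1)} {\it The lower bound in \eqref{rel}.} Take a schedule $\nu$ allowed in the definition of $\psi(r/2)$. Split the positions into four blocks, and prescribe $\lfloor n\nu_iP_i(a)\rfloor$ occurrences of the letter $a$ in block $i$. Add the $O(1)$ remaining positions to a block of positive weight, as extra occurrences of a letter of cost zero. Let $\nu^n=(\nu^n_i,P^n_i)$ be the schedule of relative block lengths and block types. By compactness, $\liminf I(\nu^n)\ge I(\nu)$ and $\liminf\Phi(\nu^n)\ge\Phi(\nu)$.

Let $\mu$ be uniform on the words with these block types. They are admissible, and $\mu$ is at most $(n+1)^K$ times the product law with marginals $P_i^n$. Take $M:=\lceil e^{n(C-r)}\rceil$. Let $\cR$ be the set where $\sum_i\nu^n_i\hat I_i(\bx;\by)\ge C-3r/4$, with $\hat I_i$ computed on block $i$. By Lemma \ref{lem_info} and the method of types, the first two quantities in \eqref{alpha} are at most $e^{-cnr^2+o(n)}$.

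For the pairwise test we compare Hellinger distances, in the manner of Le Cam \cite{LC}. Let $\cK$ be the convex set of laws
\[
T_U(i,a,b,y):=\nu^n_iP^n_i(a)P^n_i(b)W_{U_i}(y|a,b),\qquad\sum_i\nu^n_iP^n_il_{U_i}\le\La .
\]
A prime will denote the exchange of $a$ and $b$, and $h(T_1,T_2):=\|\sqrt{T_1}-\sqrt{T_2}\|_2$. Let $T_U,T_V\in\cK$ and $\bar U:=(U+V)/2$. Since $h(T_U,T_V')=h(T_V,T_U')$ and $h^2$ is jointly convex,
\[
h^2(T_U,T'_V)\ge h^2(T_{\bar U},T'_{\bar U})\ge\frac14\sum_i\nu^n_iq(P^n_i,\bar U_i)\ge\frac14\Phi(\nu^n).
\]
Let $T$ be the joint type of the block index and $(\bx,\bx',\by)$, and set $Z(\bx,\bx',\by):=h(T',\cK)-h(T,\cK)$. This is antisymmetric in $(\bx,\bx')$. If $Z\le0$, the triangle inequality gives $h^2(T,\cK)\ge\Phi(\nu^n)/16$.

Fix $\bx'$ in the support of $\mu$ and an admissible $\bs$. Let $U_i$ be the conditional type of $\bs$ given $\bx'$ on block $i$, so that $T_U\in\cK$. By the method of types and data processing, each value of $T$ has probability at most $(n+1)^K\exp(-nD(T\|T_U))$. As $D\ge h^2$, we get $p_\bs(\bx')\le e^{-n\Phi(\nu)/16+o(n)}$. Lemma \ref{lem_shot} with $\zeta=\alpha$ and $N=1$ gives $E(C-r)\ge c\min\{\Phi(\nu),r^2\}$. Take the supremum over $\nu$.

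\head{2)} {\it We show that $E(C-r)\le K\psi(2r)$.} We may assume that $E(C-r)>0$. Take codes of rate at least $C-r$ along a subsequence that attains this exponent. Fix a small $\delta>0$.

We select a subcode with stable marginals by an increment argument, related to wringing \cite{Ah2}. Put $G(\cA):=\frac1n\sum_t\|p^\cA_t\|_2^2\in[0,1]$, and let $\cA$ maximize $G(\cA)+\delta\log|\cA|$ over nonempty sets of messages. Comparison with the whole code gives $|\cA|\ge e^{-1/\delta}M$. So the error probability of this subcode tends to $0$.

Let $\nu$ give weight $1/n$ to each $p_t:=p^\cA_t$. It satisfies the input constraint. Take state laws that attain $I(\nu)$ and mix them with $\delta_{s_0}$, with weight $\delta$ on the latter. Independent states with these laws are admissible with probability tending to $1$. Fano's inequality and \eqref{mix} give $C-r\le I(\nu)+\delta\log|\cX|+o(1)$. Hence $\Phi(\nu)\le\psi(2r)$ for small $\delta$ and large $n$.

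Take kernels that attain $\Phi(\nu)$ and mix them with $\delta_{s_0}$, with weight $\beta:=K_2\sqrt\delta$ on the latter. The resulting kernels $U_t$ satisfy
\[
\frac1n\sum_tq(p_t,U_t)\le\psi(2r)+K\beta .
\]
The cost $\ell(j):=\frac1n\sum_tl_{U_t}(x_{j,t})$ has mean at most $(1-\beta)\La$ on $\cA$. Split $\cA$ into sets $\cA_-$ and $\cA_+$ of relative sizes $w_\pm\ge1/3$, so that no value of $\ell$ on $\cA_-$ exceeds a value on $\cA_+$. The maximality of $\cA$ gives
\[
\sum_\pm\frac{w_\pm}n\sum_t\|p^{\cA_\pm}_t-p_t\|_2^2=\sum_\pm w_\pm G(\cA_\pm)-G(\cA)\le\delta\log3 .
\]
So the mean of $\ell$ on $\cA_+$ is at most $(1-\beta)\La+K\sqrt\delta$, with $K$ independent of $K_2$. For large $K_2$ it follows that $\ell\le\La-\sqrt\delta$ on $\cA_-$. Moreover $p^{\cA_-}_t\le3p_t$. Proposition \ref{prop_spoof}, applied to $\cA_-$, gives $E(C-r)\le K(\psi(2r)+\sqrt\delta)$. Let $\delta\to0$.

\head{3)} {\it We show that $E(C-r)\le Kr^2$.} Put $\beta:=2r/C$ and $W':=(1-\beta)W+\beta/|\cY|$. The channel $W'$ has the same polytope $\cU$ as $W$. By convexity and \eqref{cap}, its capacity is at most $(1-\beta)C=C-2r$. So there is $b>0$ such that, for large $n$, every code of rate at least $C-r$ has average error at least $b$ on $W'$ for some admissible $\bs$.

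By positivity, $D(W'(\cdot|x,s)\|W(\cdot|x,s))\le K\beta^2$. By Chebyshev's inequality, the log-likelihood ratio of $W'^n$ to $W^n$ is at most $Kn\beta^2+n^{2/3}$ with $W'^n$-probability tending to $1$, uniformly in $(\bx,\bs)$. The error on $W$ is therefore at least $\frac b2\exp(-Kn\beta^2-n^{2/3})$. This completes the proof of \eqref{rel}.

\head{4)} {\it The power law.} Theorem \ref{thm_upper}, with $\e=e^{-n\theta}$ and $\theta$ fixed, gives $E(C-r)\ge cr^4$. By \eqref{rel}, the function $\chi(r):=\min\{\psi(r),r^2\}$ lies between $cr^4$ and $r^2$ for small $r$.

We use two facts from \cite{vdD}. Globally subanalytic sets are closed under Boolean operations and projections. A positive globally subanalytic function on an interval $(0,r_0)$ is asymptotic at $0$ to $ar^\kappa$, for some $a>0$ and $\kappa\in\mathbb Q$.

Since the channel is positive, $I(P,Q)$ extends analytically to a neighborhood of the product of the two simplices. So it is globally subanalytic on this product. All other data in \eqref{psi} are polynomial, and the number of variables is finite. By the first fact, $\chi$ is globally subanalytic. By the second, $\chi(r)\asymp r^\kappa$ with $\kappa\in\mathbb Q\cap[2,4]$, and \eqref{rel} gives $E(C-r)\asymp r^\kappa$. Under Assumption \ref{ass}, Theorem \ref{thm_order} with $\theta$ fixed shows that $\kappa=k+2$. \qed

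\appendix
\section{Appendix: Two Technical Lemmas}

Let $\mu$ be a law on admissible input words, let $\cR\subset\cX^n\times\cY^n$, and let $Z(\bx,\bx',\by)=-Z(\bx',\bx,\by)$ be a real function. Under $\PP_\bs$, let $\bX\sim\mu$ and let $\bY$ be the output for $(\bX,\bs)$. Put
\[
p_\bs(\bx'):=\PP_\bs\big((\bx',\bY)\in\cR,\ Z(\bX,\bx',\bY)\le0\big),\qquad u:=n\log|\cS|+2 .
\]

\begin{lemm}\label{lem_shot}
Let $\alpha,\zeta>0$ and let $N\ge1$ be an integer. Suppose that, for all admissible $\bs$, all $\by$ and all $\bx'$ in the support of $\mu$,
\begin{equation}\label{alpha}
\PP_\bs\big((\bX,\bY)\notin\cR\big)\le\alpha,\qquad M\mu\{\bx:(\bx,\by)\in\cR\}\le\alpha,\qquad p_\bs(\bx')\le\alpha ,
\end{equation}
and $\big(M\mu\{p_\bs>\zeta\}\big)^N\le e^{-u}$. Then there is an $(n,M,\e)$-code with $\e=14N\alpha+4u\zeta+3u/M$. Given \eqref{alpha}, the choice $\zeta=\alpha$, $N=1$ is always allowed.
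\end{lemm}

\head{Proof:}
Let $\phi_m\in[0,1]$ be adapted to a filtration $(\mathcal F_m)$, and put $\bar\phi_m:=\EE[\phi_m|\mathcal F_{m-1}]$. Since $e^x\le1+2x$ on $[0,1]$, the partial sums of $\phi_m-2\bar\phi_m$ exponentiate to a supermartingale. Hence
\begin{equation}\label{mart}
\PP\Big(\sum_m\phi_m>2\sum_m\bar\phi_m+u\Big)\le e^{-u}.
\end{equation}

Draw $\bX_1,\dots,\bX_M$ independently from $\mu$. Call $m$ a candidate for $\by$ if $(\bX_m,\by)\in\cR$. Decode to a candidate $m$ such that $Z(\bX_m,\bX_j,\by)>0$ for every other candidate $j$. By antisymmetry there is at most one.

Fix an admissible $\bs$, and let $\Sigma:=\sum_jp_\bs(\bX_j)$. By \eqref{alpha}, $\EE\Sigma\le\alpha$. Apply \eqref{mart} to the terms of $\Sigma$ that are at most $\zeta$, divided by $\zeta$. Outside an event of probability $e^{-u}$, these terms sum to at most $2\alpha+u\zeta$. Outside another such event there are fewer than $N$ other terms, each at most $\alpha$. Then $\Sigma\le3N\alpha+u\zeta$.

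Given the codebook, the error probability of message $m$ is at most $\phi_m^0+\phi_m^-+\phi_m^+$. Here $\phi^0_m$ is the probability that $m$ is not a candidate. The term $\phi^-_m$ is the probability that some candidate $j<m$ has $Z(\bX_m,\bX_j,\bY)\le0$, and $\phi^+_m$ is defined in the same way with $j>m$. The $\phi^0_m$ are independent, with mean at most $\alpha$. The conditional mean of $\phi^-_m$ given $\bX_1,\dots,\bX_{m-1}$ is at most $\sum_{j<m}p_\bs(\bX_j)\le\Sigma$. The same holds for $\phi^+_m$ in the reverse order.

Three more applications of \eqref{mart} bound the average error by $2\alpha+4\Sigma+3u/M$, which is at most $\e$. The exceptional events for all $\bs$ have total probability at most $5|\cS|^ne^{-u}=5e^{-2}<1$. \qed

\medskip
For the second lemma, split the positions into blocks of relative lengths $\nu_i$. Let the inputs $X_t$ be independent, with law $P_i$ on block $i$. Let $\bs$ have type $Q_i$ on block $i$, and let $\bY$ be the output. Write $\hat P_i$ and $\hat I_i$ for the type of $\bX$ and the empirical mutual information of $(\bX,\bY)$ on block $i$.

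\begin{lemm}\label{lem_info}
For $0\le z\le1$,
\[
\PP\Big(\sum_i\nu_i\big[\hat I_i+D(\hat P_i\|P_i)\big]\le\sum_i\nu_iI(P_i,Q_i)-z\Big)\le\exp\Big(-\frac{nz^2}{16(|\cX|+1)}\Big).
\]
\end{lemm}

\head{Proof:}
Let $\EE_i$ be the expectation under $P_i(x)W_{Q_i}(y|x)$, let $P_i(x|y)$ be the posterior law, and put $\imath_i(x,y):=\log\big(P_i(x|y)/P_i(x)\big)$. Nonnegativity of conditional relative entropy shows that $\hat I_i+D(\hat P_i\|P_i)$ is at least the average of $\imath_i(X_t,Y_t)$ over block $i$.

We have $\EE_i\imath_i=I(P_i,Q_i)$, $\EE_ie^{\imath_i}\le|\cX|$ and $\EE_ie^{-\imath_i}\le1$. For $0\le\lambda\le1/2$, the inequality $e^{-\lambda x}\le1-\lambda x+4\lambda^2e^{|x|}$ therefore gives
\[
\EE_ie^{-\lambda\imath_i}\le\exp\big(-\lambda I(P_i,Q_i)+4(|\cX|+1)\lambda^2\big).
\]
The left side is the arithmetic mean of $\EE e^{-\lambda\imath_i(X_t,Y_t)}$ over block $i$, so it dominates their geometric mean. Markov's inequality with $\lambda=z/(8(|\cX|+1))$ finishes the proof. \qed

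\end{document}
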